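\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{e}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Affine processes and the maximum principle]
{Affine processes on symmetric cones via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cuchiero, Keller-Ressel, Mayerhofer
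and Teichmann which classifies the affine Markov processes on an irreducible
symmetric cone. On any proper cone, we reduce the classification to a maximum
principle for the diffusion part and the constant drift. On a symmetric cone
this principle is equivalent to the drift condition $b\succeq d(r-1)\alpha$,
by a quadratic test function in one direction and a dimension count in the
other. The proof uses no Wishart distributions, approximation schemes or
stochastic calculus.
\end{abstract}

\subjclass[2020]{Primary 60J25; Secondary 15B48}
\keywords{affine processes, symmetric cones, positive maximum principle,
Wishart processes}

\maketitle
\tableofcontents

\section{Introduction}

A Markov process is affine if the logarithm of its Laplace transform is an
affine function of the starting point. Such processes were classified on
$\re_+$ by \citet{kw}, on $\re_+^m\times\re^n$ by \citet{dfs}, and on positive
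semidefinite matrices, where they include the Wishart processes of
\citet{bru}, by \citet{cfmt}. The classification on all irreducible symmetric
cones is the main theorem of \citet{ckmt}. The purpose of this article is to
prove that theorem again, in full generality and by more elementary means.

The difficulty lies in the curvature of the boundary, which ties the constant
drift $b$ to the diffusion coefficient $\alpha$ through the condition
$b\succeq d(r-1)\alpha$. \citet{ckmt} derive this condition by applying the
generator to the determinant. For existence they first construct non-central
Wishart laws from series of zonal polynomials, then construct pure jump
processes by Picard iteration, and finally join the two by a splitting scheme.
For matrices, \citet{cfmt} had instead passed to the limit in regularized
martingale problems.

Two other lines of work are close to ours. \citet{abi} and \citet{aj}
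characterize the stochastic invariance of closed sets for non-Lipschitz
coefficients, and they prove sufficiency through the positive maximum
principle. To obtain affine processes from their theorems one must still
evaluate a criterion involving the pseudoinverse of the covariance at every
boundary point, and then identify the resulting solution of the martingale
problem. \citet{aa} simulate Wishart processes by splitting the generator into
pieces with $\alpha$ of rank one. They solve each piece, in Cholesky
coordinates, by Brownian motions and a squared Bessel process. Our argument in
Section~\ref{sec:existence} is an infinitesimal, coordinate-free counterpart
of their decomposition.

The present proof differs from the earlier ones in the following points.
\begin{itemize}
\item The semigroup is written down on linear combinations of exponentials,
and the maximum principle shows that it is positive. Diffusion, drift, jumps
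and killing are treated in a single step.
\item The maximum principle is deduced from the inequality
$P(u)\alpha\preceq\ip{u}{\alpha}u$, which produces parabolas inside the cone.
The number $d(r-1)$ appears as a bound on how many parabolas are needed.
\item All necessary boundary conditions come from one inequality, applied to
polynomials of degree at most two.
\item Concavity replaces quasi-monotonicity and comparison theorems in the
analysis of the Riccati equations.
\end{itemize}
Besides textbook analysis, we use only the uniqueness part of the
L\'evy--Khintchine formula and the three standard facts on Jordan algebras
listed in Appendix~\ref{app}. Steps that follow known arguments are proved in
full and credited where they occur. We recover Theorems~2.4, 2.12 and~2.17 of
\citet{ckmt}, numbered as in the arXiv version. Their further results on
densities and boundary non-attainment are not considered here.

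Section~\ref{sec:main} states the results. Section~\ref{sec:cone} contains all
of the probability and works on an arbitrary proper cone.
Sections~\ref{sec:sym} and~\ref{sec:existence} contain the algebra needed on
symmetric cones, for necessity and for sufficiency respectively.

\section{Definitions and Main Results}\label{sec:main}

Let $V$ be a Euclidean space of dimension $n\geq1$, and let $K\subset V$ be a
closed convex cone with $K\cap(-K)=\{0\}$ and $K-K=V$. We write $K^*$ for the
dual cone and $U$ for its interior. Thus $U$ is non-empty and consists of the
$u$ with $\ip{u}{x}>0$ for all $x\in K\setminus\{0\}$. We call $(x,u)$ an
\emph{orthogonal pair} if $x\in K$, $u\in K^*$ and $\ip{x}{u}=0$.

A time-homogeneous Markov process $X$ on $K$ is identified with its transition
kernels $p_t(x,d\xi)$, where $p_0(x,\cdot)=\delta_x$. These are
sub-probability kernels, the missing mass being sent to a cemetery $\Delta$.
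We put
\[
P_tf(x)=\int_Kf(\xi)\,p_t(x,d\xi),\qquad E_u(\xi)=e^{-\ip{u}{\xi}}.
\]
The process is \emph{Feller} if $(P_t)$ is a strongly continuous semigroup on
$C_0(K)$.

\begin{definition}[Affine process]
The process $X$ is \emph{affine} if $t\mapsto p_t(x,\cdot)$ is weakly
continuous on $K$ for each $x\in K$, and if there are functions
$\phi:\re_+\times K^*\to\re$ and $\psi:\re_+\times K^*\to V$ with
\begin{equation}\label{eq:affine}
P_tE_u(x)=e^{-\phi(t,u)-\ip{\psi(t,u)}{x}},\qquad t\geq0,\ u\in K^*,\ x\in K.
\end{equation}
\end{definition}

Let $\chi:V\to V$ be a truncation function, that is, a bounded continuous map
equal to the identity near $0$.

\begin{definition}[Parameter set]\label{def:par}
A \emph{parameter set} is a tuple $(Q,b,B,c,\gamma,m,\mu)$ with the following
properties.
\begin{enumerate}
\item $b\in K$, $c\geq0$ and $\gamma\in K^*$.
\item $m$ is a measure on $K\setminus\{0\}$ which integrates
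$\|\xi\|\wedge1$.
\item $Q:V\times V\to V$ is symmetric and bilinear. The operator $A(x)$
defined by $\ip{u}{A(x)v}=\ip{x}{Q(u,v)}$ is positive semidefinite for
$x\in K$, and $A(x)u=0$ for every orthogonal pair $(x,u)$.
\item $\mu$ is a $\sigma$-finite $K^*$-valued measure on $K\setminus\{0\}$,
and $M(x,d\xi):=\ip{x}{\mu(d\xi)}$ integrates $\|\xi\|^2\wedge1$ for every
$x\in K$.
\item $B:V\to V$ is linear, and for every orthogonal pair $(x,u)$,
\[
\int_K\ip{\chi(\xi)}{u}\,M(x,d\xi)\leq\ip{B(x)}{u}.
\]
In particular, this integral is finite.
\end{enumerate}
\end{definition}

With a parameter set we associate the functions on $K^*$
\begin{equation}\label{eq:FR}
\begin{aligned}
F(u)&=\ip{b}{u}+c-\int_K\bigl(e^{-\ip{u}{\xi}}-1\bigr)\,m(d\xi),\\
R(u)&=-\tfrac12Q(u,u)+B^\top(u)+\gamma
-\int_K\bigl(e^{-\ip{u}{\xi}}-1+\ip{\chi(\xi)}{u}\bigr)\,\mu(d\xi),
\end{aligned}
\end{equation}
and the \emph{generalized Riccati equations}
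\begin{equation}\label{eq:ric}
\partial_t\phi=F(\psi),\quad\phi(0,u)=0,\qquad
\partial_t\psi=R(\psi),\quad\psi(0,u)=u.
\end{equation}

\begin{remark}
Replacing $\chi$ by $\chi'$ and $B(x)$ by $B(x)+\int(\chi'-\chi)\,M(x,d\xi)$
changes neither $R$ nor condition~(v). The results below therefore hold for
every truncation function once they hold for one. In the proofs we take
$\chi(\xi)=\rho(\xi)\xi$, where $\rho:V\to[0,1]$ is smooth, equals $1$ near
$0$ and is supported in the unit ball.
\end{remark}

Suppose that $f\in C^2(V)$ and that $f|_K$ has a local minimum at $x$. Since
$K$ contains $x+K$ and $\re_+x$, the pair $(x,\nabla f(x))$ is orthogonal. We
say that $(Q,b)$ satisfies \emph{condition}~\eqref{eq:D} if, for all such $f$
and $x$,
\begin{equation}\label{eq:D}
\ip{b}{\nabla f(x)}+\tfrac12\Tr\bigl(A(x)\nabla^2f(x)\bigr)\geq0.\tag{D}
\end{equation}
This is the second order normal cone condition of invariance theory (see
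\citet{bj}) for the covariance $A(x)$ and the constant drift $b$. It holds
automatically if $Q=0$ and $b\in K$.

\begin{theorem}\label{th:cone}
Every affine process on $K$ is Feller. For all $u\in K^*$, its functions
$\phi$ and $\psi$ are continuously differentiable in $t$ and
solve~\eqref{eq:ric}, for a parameter set which satisfies~\eqref{eq:D}.

Conversely, for every parameter set which satisfies~\eqref{eq:D}, and in
particular for every parameter set with $Q=0$, there is exactly one affine
process on $K$ whose functions $\phi$ and $\psi$ solve~\eqref{eq:ric} for all
$u\in K^*$.
\end{theorem}

\begin{proof}
The first part is contained in Propositions~\ref{prop:feller}
and~\ref{prop:nec} and Corollary~\ref{cor:ric}. The converse is
Proposition~\ref{prop:construct}.
\end{proof}

\subsection{Symmetric Cones}

Now let $K$ be an irreducible symmetric cone. Equivalently, $K=K^*$ is the
cone of squares of a simple Euclidean Jordan algebra $(V,\circ)$; see
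\citet[Chapter~III]{fk}. As in \citet{ckmt}, the scalar product is normalized
to be $\ip{x}{y}=\tr(x\circ y)$. We denote the unit by $\one$, the rank by $r$
and the Peirce invariant by $d$, and we write $x\preceq y$ if $y-x\in K$. The
multiplication operator and the quadratic representation are
\[
L(x)y=x\circ y,\qquad P(x)=2L(x)^2-L(x^2).
\]

\begin{definition}[Admissible parameter set]
A tuple $(\alpha,b,B,c,\gamma,m,\mu)$ is \emph{admissible} if it satisfies
(i), (ii), (iv) and (v) of Definition~\ref{def:par}, and
\[
\alpha\in K,\qquad b\succeq d(r-1)\alpha.
\]
Its functions $F$ and $R$ are given by~\eqref{eq:FR} with
$Q(u,u)=4P(u)\alpha$.
\end{definition}

\begin{theorem}[\citealp{ckmt}]\label{th:sym}
Every affine process on an irreducible symmetric cone $K$ is Feller. For all
$u\in K$, its functions $\phi$ and $\psi$ are continuously differentiable in
$t$ and solve~\eqref{eq:ric}, for an admissible parameter set. If $\dim V>2$,
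then $M(x,d\xi)$ integrates $\|\xi\|\wedge1$ for every $x\in K$.

Conversely, for every admissible parameter set there is exactly one affine
process on $K$ whose functions $\phi$ and $\psi$ solve~\eqref{eq:ric} for all
$u\in K$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:Q}, \ref{prop:drift} and~\ref{prop:suff}, the
parameter sets satisfying~\eqref{eq:D} correspond exactly to the admissible
ones, through $Q(u,u)=4P(u)\alpha$. So Theorem~\ref{th:cone} applies. The
assertion on the jumps is Proposition~\ref{prop:jumps}.
\end{proof}

\subsection{Discussion of the Drift Condition}

For real symmetric $r\times r$ matrices we have $P(u)\alpha=u\alpha u$ and
$d=1$. Let $\alpha$ be the projection onto the first coordinate. The noise
then acts only on the first row and column, so it has at most $r$ independent
directions. Each direction $\sigma$, suitably scaled, is tangent to a parabola
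$x+s\sigma+s^2\alpha$ which lies in the cone, and diffusing along this
parabola requires the drift $\alpha$. At those boundary points where the drift
matters, at least one of the $r$ directions is lost, because there is no noise
normal to the boundary. A drift of $(r-1)\alpha$ is therefore enough. In a
general algebra the first row has dimension $1+d(r-1)$, and the same count
gives $d(r-1)\alpha$. This reasoning is made precise in
Section~\ref{sec:existence}.

\section{Affine Processes on General Cones}\label{sec:cone}

In this section $K$ need not be symmetric. Locally uniformly in $u\in U$ we
have $\ip{u}{\xi}\geq\varepsilon\|\xi\|$ on $K$ for some $\varepsilon>0$.
Hence $u\mapsto E_u$ is a $C^1$ map from $U$ to $C_0(K)$. The linear span
$\mathcal E$ of $\{E_u:u\in U\}$ is an algebra which separates points and
vanishes nowhere. By the Stone--Weierstrass theorem it is dense in $C_0(K)$.

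\subsection{Feller Property and Regularity}

The averaging argument for (iii) below is that of \citet{mz}. It was brought
to affine processes by \citet{kst}. The passage from $\psi(t,U)\subset U$ to
the Feller property is as in \citet{cfmt}.

\begin{proposition}\label{prop:feller}
For an affine process $X$ on $K$ the following hold.
\begin{enumerate}
\item The functions $\phi$, $\psi$ and their first derivatives in $u$ are
continuous on $\re_+\times U$. Moreover, $\psi$ takes values in $K^*$, and
\begin{equation}\label{eq:flow}
\phi(t+s,u)=\phi(t,u)+\phi(s,\psi(t,u)),\quad
\psi(t+s,u)=\psi(s,\psi(t,u)).
\end{equation}
\item $\psi(t,U)\subset U$ for all $t\geq0$, and $X$ is Feller.
\item For $u\in U$, the derivatives $F(u):=\partial_t\phi(t,u)|_{t=0}$ and
$R(u):=\partial_t\psi(t,u)|_{t=0}$ exist.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Weak continuity in $t$ and the smoothness of $u\mapsto E_u$ show that
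$P_tE_u(x)$ and its gradient in $u$ are continuous on $\re_+\times U$. Taking
$x=0$, and then $x$ in a basis contained in $K$, transfers this to $\phi$ and
$\psi$. Since $P_tE_u\leq1$ on the cone $K$, we have $\psi(t,u)\in K^*$. Now
$P_{t+s}E_u=P_sP_tE_u$ gives~\eqref{eq:flow}.

(ii) Let $x\in K\setminus\{0\}$. By H\"older's inequality,
$\phi(t,\cdot)+\lambda\ip{\psi(t,\cdot)}{x}$ is concave for every $\lambda>0$.
Hence $\ip{\psi(t,\cdot)}{x}$ is concave. A nonnegative concave function on
the open set $U$ is positive everywhere as soon as it is positive at one
point. Fix $u_0\in U$, and choose $t_0>0$ with $\psi(t,u_0)\in U$ for
$t\leq t_0$. Then $\psi(t,U)\subset U$ for $t\leq t_0$, and
by~\eqref{eq:flow} for all $t$. Thus
$t\mapsto P_tE_u=e^{-\phi(t,u)}E_{\psi(t,u)}$ is a continuous path in $C_0(K)$
for each $u\in U$. The Feller property follows because $\mathcal E$ is dense.

(iii) Fix $u\in U$. As $\psi(0,\cdot)$ is the identity, the $C^1$ map
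$H(v)=\int_0^\delta\psi(s,v)\,ds$ has an invertible derivative at $u$ if
$\delta>0$ is small. Integrating~\eqref{eq:flow} over $s\in[0,\delta]$ gives
\begin{align*}
H(\psi(t,u))&=\int_t^{t+\delta}\psi(s,u)\,ds,\\
\delta\,\phi(t,u)&=\int_t^{t+\delta}\phi(s,u)\,ds
-\int_0^\delta\phi(s,\psi(t,u))\,ds.
\end{align*}
By the first identity and the inverse function theorem, $\psi(\cdot,u)$ is
differentiable at $0$. By the second, so is $\phi(\cdot,u)$.
\end{proof}

\subsection{Necessary Parameter Conditions}

We first compute the generator at a single point. This is the classical
compactness proof of the L\'evy--Khintchine formula, carried out with Laplace
transforms; compare \citet{kw}.

\begin{lemma}\label{lem:gen}
Let $X$ be affine and $x\in K$. There are a sequence $t_k\downarrow0$, a
positive semidefinite operator $a$, a vector $\beta$, a number $\kappa\geq0$
and a measure $N$ on $(K-x)\setminus\{0\}$ which integrates
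$w(\eta):=\|\eta\|^2\wedge1$, such that
\begin{equation}\label{eq:gen}
\begin{aligned}
\lim_{k\to\infty}\frac{P_{t_k}f(x)-f(x)}{t_k}
&=\tfrac12\Tr\bigl(a\nabla^2f(x)\bigr)+\ip{\beta}{\nabla f(x)}-\kappa f(x)\\
&\quad+\int\bigl(f(x+\eta)-f(x)-\ip{\chi(\eta)}{\nabla f(x)}\bigr)N(d\eta)
\end{aligned}
\end{equation}
for all $f\in C^2(V)$ with $f|_K\in C_0(K)$.
\end{lemma}

\begin{proof}
Let $Z=(K-x)\cup\{\infty\}$ be the one-point compactification, and set
$w(\infty)=1$ and $\chi(\infty)=0$. Let $\nu_t$ be $1/t$ times the law of
$X_t-x$ given $X_0=x$, where $\Delta-x:=\infty$. For $u\in U$ the function
$g_u=1-E_u$ extends continuously to $Z$ with $g_u(\infty)=1$, and
\[
\int g_u\,d\nu_t=\frac{1-e^{\ip{u}{x}}P_tE_u(x)}{t}
\longrightarrow F(u)+\ip{R(u)}{x}\qquad(t\downarrow0).
\]
Since $g_u^2=2g_u-g_{2u}$, the integrals $\int g_u^2\,d\nu_t$ converge too.

Let $u_1,\dots,u_n\in U$ be a basis of $V$. The function $\sum_ig_{u_i}^2$
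vanishes on $Z$ only at $0$, and near $0$ it equals
$\sum_i\ip{u_i}{\eta}^2+O(\|\eta\|^3)$. So for some constant $C$,
\[
w\leq C\sum_ig_{u_i}^2\qquad\text{and}\qquad
|g_{u_i}-\ip{u_i}{\chi}|\leq Cw\qquad\text{on }Z.
\]
It follows that $\int w\,d\nu_t$ and $\int\chi\,d\nu_t$ stay bounded as
$t\downarrow0$. Choose $t_k\downarrow0$ such that $w\,\nu_{t_k}$ converges
weakly on $Z$ to a finite measure $\pi$, and such that
\[
\int\chi\,d\nu_{t_k}\to\beta,\qquad\int\chi\otimes\chi\,d\nu_{t_k}\to a'.
\]
Put $N=w^{-1}\pi$ on $Z\setminus\{0,\infty\}$, $\kappa=\pi(\{\infty\})$ and
$a=a'-\int\chi\otimes\chi\,dN$. For $v\in V$ the function $\ip{v}{\chi}^2/w$,
given the value $0$ at the origin, is lower semicontinuous. Hence
$\ip{v}{av}\geq0$ by the portmanteau theorem. Finally, let
\[
h(\eta)=f(x+\eta)-f(x)-\ip{\chi(\eta)}{\nabla f(x)}
-\tfrac12\ip{\chi(\eta)}{\nabla^2f(x)\chi(\eta)}.
\]
Then $h/w$ extends continuously to $Z$, with value $0$ at the origin and
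$-f(x)$ at $\infty$. Therefore
$\int h\,d\nu_{t_k}\to\int h\,dN-\kappa f(x)$, which rearranges
to~\eqref{eq:gen}.
\end{proof}

Step~1 of the next proof is the usual argument of \citet{dfs} and
\citet{cfmt}. For jump-diffusions, an inequality like the one in Step~2 was
obtained by a change of measure in \citet[Section~2]{sv}.

\begin{proposition}\label{prop:nec}
The functions $F$ and $R$ of Proposition~\ref{prop:feller} have the
form~\eqref{eq:FR} on $U$, for a parameter set which satisfies~\eqref{eq:D}.
\end{proposition}

\begin{proof}
\emph{Step 1: dependence on $x$.} For $f=E_u$ with $u\in U$,
formula~\eqref{eq:gen} reads
\begin{equation}\label{eq:LK}
F(u)+\ip{R(u)}{x}=-\tfrac12\ip{u}{au}+\ip{\beta}{u}+\kappa
-\int\bigl(e^{-\ip{u}{\eta}}-1+\ip{\chi(\eta)}{u}\bigr)N(d\eta).
\end{equation}
Whenever $N$ is carried by a translate of $K$, the right side is continuous on
$K^*+\mathrm iV$ and holomorphic on $U+\mathrm iV$. Its values on $U$ thus
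determine its values on $\mathrm iV$. These determine $\kappa$, which is the
value at $0$. They also determine $(a,\beta,N)$, since a L\'evy--Khintchine
exponent determines its triplet \citep[Theorem~8.1]{sato}.

A convex combination of the quadruples $(a,\beta,\kappa,N)$ at $x$ and at $y$
has its measure carried by $K-(x+y)$, and the left side of~\eqref{eq:LK} is
affine in $x$. By uniqueness, the quadruple is an affine function of $x\in K$:
\[
a=a_0+A(x),\quad\beta=\beta_0+B(x),\quad\kappa=c+\ip{\gamma}{x},\quad
N=m+M(x,\cdot).
\]
Here $A$, $B$ and $M(x,\cdot)=\ip{x}{\mu(\cdot)}$ are linear in $x$, the
measures being evaluated on Borel sets at positive distance from $0$. If an
affine function is nonnegative on a cone, then so are its constant part and
its linear part. Hence $c\geq0$, $\gamma\in K^*$, $\mu$ is $K^*$-valued, and
$A(x)$ is positive semidefinite for $x\in K$. The measure $m$ is carried by
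$K$. The measure $M(x,\cdot)=kM(x/k,\cdot)$ is carried by $K-x/k$ for every
$k\in\mathbb N$, and hence also by $K$.

\emph{Step 2: an inequality at local minima.} Let $f\in C^2(V)$, let $f|_K$
have a local minimum at $x$, and put $u=\nabla f(x)\in K^*$. We claim that
\begin{equation}\label{eq:key}
\tfrac12\Tr\bigl(a\nabla^2f(x)\bigr)+\ip{\beta}{u}
\geq\int_K\ip{\chi(\eta)}{u}\,N(d\eta)\geq0.
\end{equation}
We may assume $f(x)=0$. For small $\varepsilon>0$, the function
$\xi\mapsto f(\xi)\rho((\xi-x)/\varepsilon)$ is nonnegative on $K$ and
vanishes at $x$, so the limit in~\eqref{eq:gen} is nonnegative for it. This
says that the left side of~\eqref{eq:key} is at least
\[
\int_K\ip{\eta}{u}\bigl(\rho(\eta)-\rho(\eta/\varepsilon)\bigr)N(d\eta)
-\int_K\bigl(f(x+\eta)-\ip{\eta}{u}\bigr)\rho(\eta/\varepsilon)\,N(d\eta).
\]
The second integral is $O(\int_{\|\eta\|\leq\varepsilon}\|\eta\|^2\,N(d\eta))$
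and tends to $0$. The first has a nonnegative integrand for small
$\varepsilon$, so Fatou's lemma gives~\eqref{eq:key}.

\emph{Step 3: the boundary conditions.} For an orthogonal pair $(x,u)$ and
$\lambda\geq0$, the function $f(\xi)=\ip{u}{\xi}-\lambda\ip{u}{\xi}^2$ has a
local minimum on $K$ at $x$. Letting $\lambda\to\infty$ in~\eqref{eq:key}
gives $\ip{u}{au}=0$, that is, $au=0$. For $x=0$ every $u\in K^*$ is allowed,
so $a_0=0$. This proves (iii) of Definition~\ref{def:par}.

Next take $x=0$ and $\lambda=0$. Then
$\int\ip{\chi}{u}\,dm\leq\ip{\beta_0}{u}$ for all $u\in K^*$. With $u\in U$
this shows that $m$ integrates $\|\xi\|\wedge1$, and with general $u$ that
$b:=\beta_0-\int\chi\,dm$ lies in $K$. Now~\eqref{eq:LK}
becomes~\eqref{eq:FR}, and for general $f$ the inequality~\eqref{eq:key}
becomes
\[
\Bigl[\ip{b}{u}+\tfrac12\Tr\bigl(A(x)\nabla^2f(x)\bigr)\Bigr]
+\Bigl[\ip{B(x)}{u}-\int_K\ip{\chi(\xi)}{u}\,M(x,d\xi)\Bigr]\geq0.
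\]
For $s>0$, replacing $x$ by $sx$ and $f$ by $sf(\cdot/s)$ leaves the first
bracket unchanged and multiplies the second by $s$. Hence each bracket is
nonnegative. The first gives~\eqref{eq:D}. The second, with $f$ linear, gives
(v) of Definition~\ref{def:par}.
\end{proof}

\subsection{The Generalized Riccati Equations}

Let $F$ and $R$ be given by~\eqref{eq:FR} for some parameter set. By dominated
convergence they are continuous on $K^*$ and smooth on $U$. For $x\in K$ the
function $\ip{R(\cdot)}{x}$ is concave on $K^*$. Conditions (i), (iii) and (v)
of Definition~\ref{def:par} give
\begin{equation}\label{eq:inward}
\ip{R(u)}{x}\geq0\qquad\text{for every orthogonal pair }(x,u).
\end{equation}
The next lemma allows us to work on $U$ in both halves of
Theorem~\ref{th:cone}.

\begin{lemma}\label{lem:closure}
Let $p_t$ be sub-probability kernels on $K$, and let
$(\phi,\psi):\re_+\times U\to\re\times U$ satisfy \eqref{eq:affine}
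and~\eqref{eq:ric} for $u\in U$. Then $(\phi,\psi)$ extends to
$\re_+\times K^*$ so that \eqref{eq:affine} and~\eqref{eq:ric} hold for all
$u\in K^*$. Moreover, $t\mapsto p_t(x,\cdot)$ is weakly continuous.
\end{lemma}

\begin{proof}
Fix $u\in K^*$ and $v\in U$, and put $u_\varepsilon=u+\varepsilon v$ for
$0<\varepsilon\leq1$. For every $x\in K$,
\[
\phi(t,u_\varepsilon)+\ip{\psi(t,u_\varepsilon)}{x}
=-\log P_tE_{u_\varepsilon}(x)\ \downarrow\ -\log P_tE_u(x)\geq0
\qquad(\varepsilon\downarrow0).
\]
Taking $x=0$ and $x$ in a basis, we see that $(\phi,\psi)(t,u_\varepsilon)$
converges, and that it is bounded uniformly in $\varepsilon$ and locally
uniformly in $t$. The limit satisfies~\eqref{eq:affine}. By dominated
convergence it also satisfies the integrated form of~\eqref{eq:ric}. It is
therefore continuous in $t$, and hence a $C^1$ solution of~\eqref{eq:ric}.

In particular the total mass $P_tE_0(x)$ is continuous in $t$. So is $P_tf(x)$
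for $f\in\mathcal E$, and by density for $f\in C_0(K)$. Together these two
facts give weak continuity.
\end{proof}

\begin{corollary}\label{cor:ric}
The functions $\phi$ and $\psi$ of an affine process are $C^1$ in $t$ and
solve~\eqref{eq:ric} for all $u\in K^*$, with the parameter set of
Proposition~\ref{prop:nec}.
\end{corollary}

\begin{proof}
Let $u\in U$. By Proposition~\ref{prop:feller}, the continuous function
$(\phi,\psi)(\cdot,u)$ has the right derivative $(F,R)(\psi(\cdot,u))$. This
derivative is continuous, so the function is $C^1$. Now apply
Lemma~\ref{lem:closure}, noting that~\eqref{eq:affine} determines $\phi$ and
$\psi$.
\end{proof}

\begin{proposition}\label{prop:global}
For every parameter set and every $u\in U$, the equations~\eqref{eq:ric} have
a unique solution on $\re_+$ such that $\psi$ takes values in $U$.
\end{proposition}

\begin{proof}
Only $\psi$ needs attention, as $\phi$ is found by integration. Since $R$ is
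smooth on $U$, there is a unique maximal $U$-valued solution $\psi_t$,
$0\leq t<T$. Suppose that $T<\infty$.

Fix $x_0$ in the interior of $K$, so that $\ip{v}{x_0}$ is comparable to
$\|v\|$ on $K^*$. The concave function $\ip{R(\cdot)}{x_0}$ lies below its
tangent plane at $u$. Hence $\ip{R(v)}{x_0}\leq C_1(1+\ip{v}{x_0})$ on $K^*$
for some $C_1$, and Gronwall's lemma gives
$C_2:=\sup_{t<T}\|\psi_t\|<\infty$.

Choose $C>0$ so large that $R(v)+Cu\in U$ for all $v\in K^*$ with
$\|v\|\leq C_2+\|u\|$. Put $\lambda_t=\frac12e^{-Ct}$ and
$v_t=\psi_t-\lambda_tu$, so that $v_0\in U$. Assume that $v_t$ reaches the
boundary of $K^*$ for the first time at $t<T$, and take $x\in K\setminus\{0\}$
orthogonal to $v_t$. Then $\partial_t\ip{v_t}{x}\leq0$. On the other hand
$\psi_t=(1-\lambda_t)v_t+\lambda_t(v_t+u)$, so concavity
and~\eqref{eq:inward} give
\[
\partial_t\ip{v_t}{x}=\ip{R(\psi_t)}{x}+C\lambda_t\ip{u}{x}
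\geq\lambda_t\ip{R(v_t+u)+Cu}{x}>0,
\]
a contradiction. Thus $\psi_t$ remains in the compact subset
$\{v\in\lambda_Tu+K^*:\|v\|\leq C_2\}$ of $U$. This contradicts the maximality
of $T$.
\end{proof}

\subsection{Construction of the Semigroup}

The Riccati equations solve the backward equation for all initial data in
$\mathcal E$. Positivity then follows from the standard maximum principle
argument; compare \citet[Section~4.2]{ek}.

\begin{proposition}\label{prop:construct}
For every parameter set which satisfies~\eqref{eq:D} there is exactly one
affine process whose functions $\phi$ and $\psi$ solve~\eqref{eq:ric} for all
$u\in K^*$.
\end{proposition}

\begin{proof}
For $f\in\mathcal E$ and $x\in K$ define
\begin{align*}
\mathcal Af(x)&=\tfrac12\Tr\bigl(A(x)\nabla^2f(x)\bigr)
+\ip{b+B(x)}{\nabla f(x)}-(c+\ip{\gamma}{x})f(x)\\
&\quad+\int_K\bigl(f(x+\xi)-f(x)\bigr)\,m(d\xi)\\
&\quad+\int_K\bigl(f(x+\xi)-f(x)-\ip{\chi(\xi)}{\nabla f(x)}\bigr)\,M(x,d\xi).
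\end{align*}
Then $\mathcal AE_u(x)=-(F(u)+\ip{R(u)}{x})E_u(x)$ for $u\in U$.

Suppose that $f\in\mathcal E$ attains a nonnegative maximum over $K$ at $x$,
and put $u=-\nabla f(x)$. Then $(x,u)$ is an orthogonal pair, and
\begin{align*}
\mathcal Af(x)
&=\Bigl[\ip{b}{\nabla f(x)}+\tfrac12\Tr\bigl(A(x)\nabla^2f(x)\bigr)\Bigr]\\
&\quad+\Bigl[\int_K\ip{\chi(\xi)}{u}\,M(x,d\xi)-\ip{B(x)}{u}\Bigr]\\
&\quad-(c+\ip{\gamma}{x})f(x)
+\int_K\bigl(f(x+\xi)-f(x)\bigr)\bigl(m(d\xi)+M(x,d\xi)\bigr).
\end{align*}
The first bracket is nonpositive by~\eqref{eq:D} applied to $-f$, and the
second by (v) of Definition~\ref{def:par}. The last two terms are nonpositive
by the choice of $x$. Hence $\mathcal Af(x)\leq0$.

Let $(\phi,\psi)$ be the solution from Proposition~\ref{prop:global}. Given
$f=\sum_ia_iE_{u_i}\in\mathcal E$, put
\[
h(t,\cdot)=\sum_ia_ie^{-\phi(t,u_i)}E_{\psi(t,u_i)}\in\mathcal E.
\]
Then $h(0,\cdot)=f$ and $\partial_th=\mathcal Ah$. We claim that
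\begin{equation}\label{eq:bounds}
\inf_Kf\leq h(t,x)\leq\sup_Kf,\qquad t\geq0,\ x\in K.
\end{equation}
By symmetry it suffices to prove the upper bound. Note that $\sup_Kf\geq0$,
because $f$ vanishes at infinity. If the bound fails, there are
$T,\varepsilon>0$ such that the supremum of $h(t,x)-\varepsilon t$ over
$[0,T]\times K$ exceeds $\sup_Kf$. Since $h(t,\cdot)$ vanishes at infinity
uniformly in $t\leq T$, this supremum is attained at some $(t,x)$, necessarily
with $t>0$. At that point $\partial_th\geq\varepsilon$. But $h(t,\cdot)$ has a
positive maximum at $x$, so $\partial_th=\mathcal Ah\leq0$ there. This
contradiction proves~\eqref{eq:bounds}.

By~\eqref{eq:bounds}, $P_tf:=h(t,\cdot)$ is a well-defined linear contraction
of $\mathcal E$. It extends to $C_0(K)$, and~\eqref{eq:bounds} persists, so
the extension is positive. The Riesz representation theorem yields
sub-probability kernels $p_t$ which satisfy~\eqref{eq:affine} for $u\in U$.
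Uniqueness in Proposition~\ref{prop:global} implies~\eqref{eq:flow} on $U$,
and hence the Chapman--Kolmogorov equations. By Lemma~\ref{lem:closure}, the
kernels define an affine process with the required properties.

For any other such process, $\psi(t,U)\subset U$ by
Proposition~\ref{prop:feller}. By Proposition~\ref{prop:global} its semigroup
agrees with $(P_t)$ on $\mathcal E$, so it has the same kernels.
\end{proof}

\section{Parameter Conditions on Symmetric Cones}\label{sec:sym}

From now on $K$ is an irreducible symmetric cone. The labels (J1)--(J3) and
the Peirce spaces $V_{ij}$ of a Jordan frame $p_1,\dots,p_r$ are explained in
Appendix~\ref{app}. We set
\[
W_i=\bigoplus_{k\leq l,\ k,l\neq i}V_{kl}.
\]
This subspace is orthogonal to $p_i$ and has codimension $1+d(r-1)$.
Throughout this section $(Q,b,B,c,\gamma,m,\mu)$ is a parameter set.

\subsection{The Diffusion Coefficient}

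The following proof condenses that of \citet[Proposition~4.1]{ckmt}.

\begin{proposition}\label{prop:Q}
We have $Q(u,u)=4P(u)\alpha$ for all $u\in V$, where
$\alpha:=Q(\one,\one)/4\in K$.
\end{proposition}

\begin{proof}
Write $u=\sum_i\lambda_ip_i$ in a Jordan frame. By (iii) of
Definition~\ref{def:par}, for every $v\in V$ we have $Q(v,v)\in K$, and
$Q(p_i,v)$ is orthogonal to $K\cap W_i$. The set $K\cap W_i$ spans $W_i$ by
Lemma~\ref{lem:peirce}(ii), so $Q(p_i,v)\perp W_i$. For $i\neq j$ this gives
$Q(p_i,p_j)\in(W_i+W_j)^\perp=V_{ij}$. The element $Q(p_i,p_i)$ of $K$ is
orthogonal to every $p_j$ with $j\neq i$, so it lies in $V_{ii}$ by
Lemma~\ref{lem:peirce}(iii). Lemma~\ref{lem:peirce}(i) now yields
\[
Q(u,u)=\sum_{i,j}\lambda_i\lambda_jQ(p_i,p_j)
=P(u)\sum_{i,j}Q(p_i,p_j)=P(u)Q(\one,\one).\qedhere
\]
\end{proof}

\subsection{The Linear Jump Coefficient}

The next result is not used elsewhere in the proof. It is due to
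\citet{mayerhofer} for matrices and to \citet{ckmt} in general. We test
against the same kind of idempotents as they do, and use compactness in place
of their estimates.

\begin{proposition}\label{prop:jumps}
If $\dim V>2$, then $M(x,d\xi)$ integrates $\|\xi\|\wedge1$ for every
$x\in K$.
\end{proposition}

\begin{proof}
The assumption implies $r\geq2$. Let $S=\{y\in K:\ip{y}{\one}=1\}$. For
$\xi,y\in S$ there is an idempotent $q$ with $\ip{q}{\xi}\ip{\one-q}{y}>0$.
Indeed, choose a Jordan frame with $y\succeq\lambda p_1$ for some $\lambda>0$.
If $\ip{p_i}{\xi}>0$ for some $i\neq1$, take $q=p_i$. Otherwise $\xi=p_1$ by
Lemma~\ref{lem:peirce}(iii), and we take $q=\frac12(p_1+z+p_2)$ as in
Lemma~\ref{lem:peirce}(ii).

Since $S\times S$ is compact, there are finitely many idempotents $q_k$ and
some $\varepsilon>0$ with
\[
\varepsilon\ip{\xi}{\one}\leq\sum_k\ip{q_k}{\xi}\ip{\one-q_k}{y},
\qquad\xi\in K,\ y\in S.
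\]
By the Radon--Nikodym theorem, $\mu(d\xi)=y(\xi)M(\one,d\xi)$ with
$y(\xi)\in S$. We apply the inequality to $\chi(\xi)$ and $y(\xi)$ and
integrate:
\[
\varepsilon\int_K\ip{\chi(\xi)}{\one}\,M(\one,d\xi)
\leq\sum_k\int_K\ip{\chi(\xi)}{q_k}\,M(\one-q_k,d\xi).
\]
The right side is finite, because each $(\one-q_k,q_k)$ is an orthogonal pair.
It remains to note that $\|\xi\|\leq\ip{\xi}{\one}$ on $K$ and that
$M(x,\cdot)\leq\ip{x}{\one}M(\one,\cdot)$.
\end{proof}

\subsection{The Constant Drift}

\begin{proposition}\label{prop:drift}
Condition~\eqref{eq:D} implies $b\succeq d(r-1)\alpha$.
\end{proposition}

\begin{proof}
Take any Jordan frame and any $\theta>1$. Put $x=\one-p_1$ and
\[
f(\xi)=\ip{p_1}{\theta\xi-\xi^2}.
\]
If $\xi\in K$ is close to $x$, then $0\preceq\xi\preceq\theta\one$, so
$\theta\xi-\xi^2\in K$ by (J1). Hence $f(\xi)\geq0=f(x)$. Since
$\nabla f(x)=\theta p_1$ and $\nabla^2f=-2L(p_1)$, condition~\eqref{eq:D}
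gives
\[
\theta\ip{b}{p_1}\geq\Tr\bigl(A(x)L(p_1)\bigr).
\]
The operator $L(p_1)$ fixes $p_1$, vanishes on $W_1$, and is multiplication by
$\frac12$ on the space $\bigoplus_{j>1}V_{1j}$ of dimension $d(r-1)$. We have
$A(x)p_1=0$. For a unit vector $z\in V_{1j}$ with $j>1$,
Lemma~\ref{lem:peirce}(iv) gives
\[
\ip{z}{A(x)z}=4\ip{P(z)x}{\alpha}=2\ip{p_1}{\alpha}.
\]
The trace therefore equals $d(r-1)\ip{p_1}{\alpha}$. Letting
$\theta\downarrow1$, we obtain $\ip{b-d(r-1)\alpha}{p_1}\geq0$. As $p_1$ may
be any member of any Jordan frame, the claim follows from (J1).
\end{proof}

\section{Existence of Affine Processes on Symmetric Cones}
\label{sec:existence}

It remains to verify~\eqref{eq:D} for admissible parameters. We start with an
inequality of Cauchy--Schwarz type.

\begin{lemma}\label{lem:CS}
For all $\alpha,v\in K$ we have $P(v)\alpha\preceq\ip{\alpha}{v}v$.
\end{lemma}

\begin{proof}
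Write $v=y^2$, so that $P(y)\one=v$. By (J2), the element $P(y)\alpha$ lies in
$K$ and has trace $\ip{P(y)\alpha}{\one}=\ip{\alpha}{v}$. Hence
$P(y)\alpha\preceq\ip{\alpha}{v}\one$ by (J1). Applying $P(y)$ to both sides
gives the claim.
\end{proof}

\begin{proposition}\label{prop:suff}
Let $\alpha\in K$, $b\succeq d(r-1)\alpha$ and $Q(u,u)=4P(u)\alpha$. Then $Q$
satisfies \textup{(iii)} of Definition~\ref{def:par}, and $(Q,b)$
satisfies~\eqref{eq:D}.
\end{proposition}

\begin{proof}
For $x\in K$ the operator $A(x)$ is positive semidefinite by (J2), and
Lemma~\ref{lem:CS} gives
\begin{equation}\label{eq:CS}
\ip{v}{A(x)v}=4\ip{x}{P(v)\alpha}\leq4\ip{x}{v}\ip{\alpha}{v},\qquad v\in K.
\end{equation}
In particular $A(x)u=0$ for orthogonal pairs, which proves (iii).

The pairs $(Q,b)$ satisfying~\eqref{eq:D} form a convex cone which contains
$\{0\}\times K$. By the spectral decomposition of $\alpha$, we may therefore
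assume that $\alpha=p_1$ belongs to a Jordan frame and that $b=d(r-1)p_1$.

Let $f\in C^2(V)$, let $f|_K$ have a local minimum at $x$, and put
$u=\nabla f(x)$. Write $A(x)=\sum_{i=1}^k\sigma_i\otimes\sigma_i$, where $k$
is the rank of $A(x)$. By~\eqref{eq:CS} we have
$\ip{\sigma_i}{v}^2\leq4\ip{x}{v}\ip{p_1}{v}$ for $v\in K$. Thus, for all
$s\in\re$ and $v\in K$,
\[
\ip{x+s\sigma_i+s^2p_1}{v}
\geq\Bigl(\sqrt{\ip{x}{v}}-|s|\sqrt{\ip{p_1}{v}}\Bigr)^2\geq0.
\]
So the parabola $s\mapsto x+s\sigma_i+s^2p_1$ lies in $K$. Along it $f$ has a
local minimum at $s=0$, whence
$\ip{\sigma_i}{\nabla^2f(x)\sigma_i}+2\ip{p_1}{u}\geq0$. Summing over $i$
gives
\[
k\ip{p_1}{u}+\tfrac12\Tr\bigl(A(x)\nabla^2f(x)\bigr)\geq0.
\]

If $\ip{p_1}{u}=0$, this is~\eqref{eq:D}. Otherwise $\ip{p_1}{u}>0$, and it
suffices to show that $k\leq d(r-1)$. For $z\in V_{ij}$ with $i,j>1$,
Lemma~\ref{lem:peirce}(iv) gives $\ip{z}{A(x)z}=4\ip{x}{P(z)p_1}=0$. Hence the
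kernel of $A(x)$ contains $W_1$, which has codimension $1+d(r-1)$. The kernel
also contains $u$, because $(x,u)$ is an orthogonal pair. Finally
$u\notin W_1$, because $W_1\perp p_1$. Therefore $k\leq d(r-1)$.
\end{proof}

\appendix

\section{Facts on Euclidean Jordan Algebras}\label{app}

Let $V$ be a simple Euclidean Jordan algebra of rank $r$, with cone of squares
$K$ and scalar product $\ip{x}{y}=\tr(x\circ y)$. The operators $L(x)$ and
$P(x)$ are self-adjoint. A \emph{Jordan frame} is a family $p_1,\dots,p_r$ of
primitive idempotents with $p_i\circ p_j=0$ for $i\neq j$ and
$\sum_ip_i=\one$. Every Jordan frame is orthonormal. We use the following
results from \citet[Chapters~II--IV]{fk}.

\begin{itemize}
\item[(J1)] \emph{Spectral decomposition.} Every $x\in V$ equals
$\sum_i\lambda_ip_i$ for some Jordan frame and real numbers $\lambda_i$. We
have $\tr x=\ip{x}{\one}=\sum_i\lambda_i$, and $x\in K$ if and only if all
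$\lambda_i\geq0$.
\item[(J2)] \emph{Quadratic representation.} For all $y\in V$ we have
$P(y)K\subset K$ and $P(y^2)=P(y)^2$.
\item[(J3)] \emph{Peirce decomposition.} A Jordan frame determines an
orthogonal decomposition $V=\bigoplus_{i\leq j}V_{ij}$, with
$V_{ii}=\re p_i$ and $\dim V_{ij}=d\geq1$ for $i<j$. We set $V_{ji}=V_{ij}$.
For $z\in V_{ij}$,
\[
p_k\circ z=\tfrac12(\delta_{ki}+\delta_{kj})z,\qquad
z^2=\tfrac12\|z\|^2(p_i+p_j).
\]
\end{itemize}

For real symmetric matrices and the frame of diagonal matrix units, $V_{ij}$
consists of the matrices supported in the positions $(i,j)$ and $(j,i)$.

\begin{lemma}\label{lem:peirce}
Fix a Jordan frame.
\begin{enumerate}
\item If $u=\sum_k\lambda_kp_k$, then $P(u)$ acts on $V_{ij}$ as
multiplication by $\lambda_i\lambda_j$.
\item If $i\neq j$, $z\in V_{ij}$, $\|z\|^2=2$ and $s\in\re$, then
$(s^2p_i+sz+p_j)/(1+s^2)$ is an idempotent. In particular it lies in $K$.
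\item If $y\in K$ and $\ip{y}{p_j}=0$, then $y\perp V_{ij}$ for all $i$.
\item If $z\in V_{ij}$, then
$P(z)p_k=\frac12\|z\|^2(\delta_{ki}p_j+\delta_{kj}p_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use (J3) throughout. In (i) the factor is
$\frac12(\lambda_i+\lambda_j)^2-\frac12(\lambda_i^2+\lambda_j^2)$. For (ii),
expanding the square gives $(s^2p_i+sz+p_j)^2=(1+s^2)(s^2p_i+sz+p_j)$. For
(iii), pair this element of $K$ with $y$. We get
$s^2\ip{y}{p_i}+s\ip{y}{z}\geq0$ for all $s$, so $\ip{y}{z}=0$. For (iv),
insert the formula for $z^2$ into
$P(z)p_k=(\delta_{ki}+\delta_{kj})z^2-z^2\circ p_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abi~Jaber(2017)]{aj}
E.~Abi~Jaber.
\newblock Stochastic invariance of closed sets for jump-diffusions with
non-Lipschitz coefficients.
\newblock \emph{Electron. Commun. Probab.}, 22, 2017. arXiv:1612.07647.

\bibitem[Abi~Jaber et~al.(2019)]{abi}
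E.~Abi~Jaber, B.~Bouchard, and C.~Illand.
\newblock Stochastic invariance of closed sets with non-Lipschitz
coefficients.
\newblock \emph{Stochastic Process. Appl.}, 129:1726--1748, 2019.

\bibitem[Ahdida and Alfonsi(2013)]{aa}
A.~Ahdida and A.~Alfonsi.
\newblock Exact and high-order discretization schemes for Wishart processes
and their affine extensions.
\newblock \emph{Ann. Appl. Probab.}, 23:1025--1073, 2013.

\bibitem[Bardi and Jensen(2002)]{bj}
M.~Bardi and R.~Jensen.
\newblock A geometric characterization of viable sets for controlled
degenerate diffusions.
\newblock \emph{Set-Valued Anal.}, 10:129--141, 2002.

\bibitem[Bru(1991)]{bru}
M.-F. Bru.
\newblock Wishart processes.
\newblock \emph{J. Theoret. Probab.}, 4:725--751, 1991.

\bibitem[Cuchiero et~al.(2011)]{cfmt}
C.~Cuchiero, D.~Filipovi\'c, E.~Mayerhofer, and J.~Teichmann.
\newblock Affine processes on positive semidefinite matrices.
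\newblock \emph{Ann. Appl. Probab.}, 21:397--463, 2011.

\bibitem[Cuchiero et~al.(2016)]{ckmt}
C.~Cuchiero, M.~Keller-Ressel, E.~Mayerhofer, and J.~Teichmann.
\newblock Affine processes on symmetric cones.
\newblock \emph{J. Theoret. Probab.}, 29:359--422, 2016.
arXiv:1112.1233, December 2011.

\bibitem[Duffie et~al.(2003)]{dfs}
D.~Duffie, D.~Filipovi\'c, and W.~Schachermayer.
\newblock Affine processes and applications in finance.
\newblock \emph{Ann. Appl. Probab.}, 13:984--1053, 2003.

\bibitem[Ethier and Kurtz(1986)]{ek}
S.~N. Ethier and T.~G. Kurtz.
\newblock \emph{Markov processes: characterization and convergence}.
\newblock Wiley, New York, 1986.

\bibitem[Faraut and Kor\'anyi(1994)]{fk}
J.~Faraut and A.~Kor\'anyi.
\newblock \emph{Analysis on symmetric cones}.
\newblock Oxford University Press, New York, 1994.

\bibitem[Kawazu and Watanabe(1971)]{kw}
K.~Kawazu and S.~Watanabe.
\newblock Branching processes with immigration and related limit theorems.
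\newblock \emph{Theory Probab. Appl.}, 16:36--54, 1971.

\bibitem[Keller-Ressel et~al.(2011)]{kst}
M.~Keller-Ressel, W.~Schachermayer, and J.~Teichmann.
\newblock Affine processes are regular.
\newblock \emph{Probab. Theory Related Fields}, 151:591--611, 2011.

\bibitem[Mayerhofer(2012)]{mayerhofer}
E.~Mayerhofer.
\newblock Affine processes on positive semidefinite $d\times d$ matrices have
jumps of finite variation in dimension $d>1$.
\newblock \emph{Stochastic Process. Appl.}, 122:3445--3459, 2012.

\bibitem[Montgomery and Zippin(1955)]{mz}
D.~Montgomery and L.~Zippin.
\newblock \emph{Topological transformation groups}.
\newblock Interscience, New York, 1955.

\bibitem[Sato(1999)]{sato}
K.~Sato.
\newblock \emph{L\'evy processes and infinitely divisible distributions}.
\newblock Cambridge University Press, Cambridge, 1999.

\bibitem[Spreij and Veerman(2010)]{sv}
P.~Spreij and E.~Veerman.
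\newblock The affine transform formula for affine jump-diffusions with a
general closed convex state space.
\newblock Preprint, arXiv:1005.1099, 2010.

\end{thebibliography}

\end{document}
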